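# A short proof of the large-flux asymptotics of magnetic vortices, for every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avadanei and Schlag recently proved two-term expansions for the tension and the radius of the radial Abelian Higgs vortex of large degree, for couplings $0<\beta<4$. We give a short elementary proof, valid for every $\beta>0$. The tension is found from a Bogomolny-type bound for the planar wall that holds at every coupling. Two exact identities then give the radius from the tension. The proof uses no linearization, no special functions and no rate of convergence of the profiles. A separate maximum-principle argument recovers their theorem on the profiles.

## 1. Introduction

Let $\beta>0$, $k=\sqrt\beta$ and $V(t)=\frac\beta2(1-t^2)^2$. The tension of an axially symmetric string of degree $n\ge1$ is
$$
\mathcal T_n[\phi,a]=\int_0^\infty\Big(\frac{n^2a'^2}{2u^2}+\phi'^2+\frac{n^2a^2\phi^2}{u^2}+V(\phi)\Big)u\,du. \tag{1}
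$$
A pair of nonnegative functions in $H^1_{\rm loc}(0,\infty)$ is *admissible* if $(\phi,a)$ tends to $(0,1)$ at $0$ and to $(1,0)$ at $\infty$. Let $\mathcal T_n$ be the infimum of (1) over admissible pairs.

The only result we quote is the classical qualitative theory at fixed $n$.

> A minimizer exists. Every minimizer $(\phi_n,a_n)$ is a smooth solution of the Euler–Lagrange equations with $\phi_n'>0>a_n'$. Moreover, $a_n(u)=1-u^2/R_n^2+o(u^2)$ as $u\to0$, for some $R_n>0$.

See [BC] and [GS, Theorem 2], and [M, §2] for arbitrary nonnegative solutions. The number $R_n$ is the *magnetic radius*.

A *wall* is a solution on $\mathbb R$ of
$$
\Phi''=\Gamma^2\Phi+\tfrac12V'(\Phi),\qquad \Gamma''=2\Gamma\Phi^2 \tag{2}
$$
with $\Phi'>0>\Gamma'$, such that $(\Phi,\Gamma+ky)\to(0,0)$ as $y\to-\infty$ and $(\Phi,\Gamma)\to(1,0)$ as $y\to+\infty$. Its surface energy is
$$
s_\beta=\lim_{L\to\infty}\Big[\int_{-L}^\infty\big(\Phi'^2+\tfrac12\Gamma'^2+\Gamma^2\Phi^2+V(\Phi)\big)dy-\beta L\Big]. \tag{3}
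$$

**Theorem 1.** *For every $\beta>0$ there is exactly one wall, and the limit (3) exists. For every choice of minimizers, as $n\to\infty$,*
$$
\mathcal T_n=\sqrt\beta\,n+\sqrt2\,s_\beta\,\beta^{-1/4}n^{1/2}+O(1), \tag{4}
$$
$$
R_n=\sqrt2\,\beta^{-1/4}n^{1/2}-\frac{s_\beta}{2\beta}+O(n^{-1/2}). \tag{5}
$$
*The remainders are uniform for $\beta$ in compact subsets of $(0,\infty)$. If $\beta=1$, then $s_1=0$ and $\mathcal T_n=n$ for all $n$.*

To describe the profiles, put $\Phi_n(y)=\phi_n(R_n+y)$ and $\Gamma_n(y)=na_n(R_n+y)/(R_n+y)$.

**Theorem 2.** *Fix $\beta>0$ and let $(\Phi,\Gamma)$ be the wall. There are $c,\kappa_1,\kappa_2,\kappa_3>0$ such that the following hold.*

*(a) For every $M$ and all large $n$,*
$$
\sum_{j=0}^2\big(|\partial_y^j(\Phi_n-\Phi)|+|\partial_y^j(\Gamma_n-\Gamma)|\big)\le C_MR_n^{-1}e^{-cy}\qquad(y\ge-M).
$$

*(b) $\phi_n^{-1}(\theta)=R_n+\Phi^{-1}(\theta)+O(R_n^{-1})$, uniformly for $\theta$ in compact subsets of $(0,1)$.*

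*(c) $\Phi(y)=\kappa_1|y|^{(k-1)/2}e^{-ky^2/2}(1+O(y^{-2}))$ as $y\to-\infty$. For large $n$,*
$$
\big|\log(\Phi_n(y)/\Phi(y))\big|\le C|y|^3/R_n\qquad(-R_n/2\le y\le-1).
$$

*(d) As $y\to+\infty$, $\Gamma(y)=\kappa_2e^{-\sqrt2y}(1+O(e^{-cy}))$. If $\beta<4$, then also $1-\Phi(y)=\kappa_3e^{-\sqrt{2\beta}\,y}(1+O(e^{-cy}))$.*

In particular, for $0<\alpha<1/3$ the Gaussian in (c) approximates $\Phi_n$ on $L\le-y\le R_n^\alpha$ with relative error $O(L^{-2}+R_n^{3\alpha-1})$.

### Previous results

Hakim, Lemaître and Mallick [HLM] derived (4) and (5) formally. Later formal work includes [Bol] and [DG]. Existence, uniqueness and monotonicity of the wall are due to Chapman, Howison, McLeod and Ockendon [CHMO].

The first proof of (4) and (5), and to our knowledge the only previous one, is that of Avadanei and Schlag [AS, Theorem 1.1]. It covers $0<\beta<4$. They deduce the expansions from an $O(R_n^{-1})$ rate of convergence of the profiles [AS, Theorem 1.2]. That rate rests on [CHMO], nondegeneracy of the linearized wall, WKB and Weber asymptotics in the core, Bessel asymptotics outside, and the construction and matching of nonlinear families of solutions at both ends.

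### What is new

Theorem 1 contains [AS, Theorem 1.1] and extends it to $\beta\ge4$. Its proof, in §§2–5, has four steps.

1. The transition is exponentially localized at $R_n$, uniformly in $n$.
2. Two exact identities show that (4) implies (5).
3. The wall minimizes the planar energy, by a completion of squares that works for every $\beta$.
4. Flattening the vortex, or bending the wall, changes the energy per unit length by $O(R_n^{-1})$. This gives both inequalities in (4).

Nothing from [AS] or [CHMO] is assumed, and Theorem 2 is not used. Theorem 2, proved in §6, contains [AS, Theorem 1.2].

Several ingredients have precedents. Identities (10) and (14), arguments like Lemma 1, and the monotone quantity at the end of §6 appear in [AS]. The idea of reading the radius off an exact energy formula appears formally in [HLM]. Identity (16) is conservation of the stress tensor. Lemma 4 is a calibration in the spirit of Bogomolny [Bog]. For the minimality of monotone fronts in other settings, see [AAC, CCELM].

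**Conventions.** In §§2–5, $\beta$ lies in a compact set $J\subset(0,\infty)$. The constants $c,C>0$ and all implied constants depend only on $J$. In estimates, $n$ is large depending on $J$. Integrals without limits are over $\mathbb R$. We write
$$
h=O_*(\delta)\quad\text{if}\quad|h(x)|\le C\delta e^{-c|x|}\ \text{ for all }x\in\mathbb R.
$$

## 2. Localization

Fix a minimizer and put $R=R_n$, $\varepsilon=1/R$ and $b=2n\varepsilon^2$. We describe any admissible pair in a logarithmic coordinate $x\in\mathbb R$:
$$
u=Re^{\varepsilon x},\quad w=e^{2\varepsilon x},\qquad F(x)=\phi(u),\quad G(x)=n\varepsilon a(u),\quad B(x)=-\frac nu a'(u). \tag{6}
$$
Then $G'=-wB$ and $\int wB=G(-\infty)=n\varepsilon=b/(2\varepsilon)$. The energy becomes
$$
\varepsilon\,\mathcal T_n[\phi,a]=\int F'^2+G^2F^2+w\big(\tfrac12B^2+V(F)\big). \tag{7}
$$
For the minimizer, the Euler–Lagrange equations read
$$
F''=\big(G^2-\beta w(1-F^2)\big)F,\qquad G'=-wB,\qquad B'=-2GF^2. \tag{8}
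$$
Here $F$ increases from $0$ to $1$, while $G$ and $B$ are positive and decrease to $0$. L'Hôpital's rule and the definition of $R$ give $B(-\infty)=b$. Since $G(-\infty)=b\int_{-\infty}^0w$,
$$
G(x)=b\int_x^0w+\int_{-\infty}^xw\,(b-B). \tag{9}
$$
Integrating $(GB)'$ gives
$$
\int wB^2+2G^2F^2=n\varepsilon b. \tag{10}
$$
Any wall also satisfies (8) and (9), with $w=1$, $b=k$ and $(F,G,B)=(\Phi,\Gamma,-\Gamma')$.

**Lemma 1.** *We have $c\le b\le C$. Hence $\varepsilon$ is comparable to $n^{-1/2}$.*

*Proof.* The pair $a=(1-u^2/n)_+$, $\phi=\min\{1,(u-\sqrt n)_+\}$ shows that $\mathcal T_n\le Cn$. By (7) and (10), $\mathcal T_n\ge nb/2$. So $b\le C$.

Since $B\le b$, we have $a_n\ge1-u^2/R^2$, and so $na_n/u\ge n/R$ for $u\le R/2$. On that interval the bracket in (1) is at least $c\min\{n^2/R^2,1\}$, as one sees by separating the cases $\phi_n\ge\frac12$ and $\phi_n<\frac12$. Thus $\min\{n^2,R^2\}\le Cn$. For large $n$ this gives $R^2\le Cn$, that is, $b\ge c$. ∎

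**Lemma 2.** *The minimizer, and any wall, satisfy*
$$
F+F'+(b-B)\le Ce^{cx},\qquad G\le C(1+|x|)\qquad(x\le0), \tag{11}
$$
$$
(1-F)+F'+G+B\le Ce^{-cx}\qquad(x\ge0). \tag{12}
$$

*Proof.* Fix $L=L(J)$ with $(bL/2)^2\ge\beta+1$. For large $n$ we have $\frac12\le w\le2$ on $[-L,1]$. By (9), $G(-L)\ge bL/2$. So $F''\ge F$ on $(-\infty,-L]$. It follows that $F'(-\infty)=0$ and that $F'^2-F^2$ is nondecreasing on this half-line. Hence $F'\ge F$ there, and
$$
F(x)\le e^{x+L}\qquad\text{for all }x.
$$

Put $G_L=G(-L)$. Then $G(-L-t)\le G_L+bt$ for $t\ge0$. Inserting $b-B(x)=2\int_{-\infty}^xGF^2$ in (9) gives
$$
G_L\le bL+2\int_0^\infty t\,(G_L+bt)\,e^{-2t}\,dt=bL+\tfrac12(G_L+b).
$$
So $G_L\le C$, and $G\le C(1+|x|)$ on $\mathbb R$. Now integrate $F''\le G^2F$ and $(b-B)'=2GF^2$ from $-\infty$:
$$
F'(x)\le Ce^{x/2},\qquad b-B(x)\le CF(x)e^{x/2}\qquad(x\le1).
$$
This proves (11).

Since $G(1)>0$, formula (9) gives
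$$
b\le\int_{-\infty}^1w\,(b-B)\le CF(1).
$$
Hence $F\ge c$ on $[1,\infty)$. There we also have $w\ge1$, so (8) yields
$$
(G+B)'\le-c\,(G+B),\qquad(1-F+F')'\le-c\,(1-F+F')+G^2.
$$
Integrating these two inequalities in turn from $x=1$ proves (12). ∎

Since $|w^{\pm1}-1|\le2\varepsilon|x|e^{2\varepsilon|x|}$ and $\varepsilon\to0$, we have the rule
$$
h=O_*(1)\quad\Longrightarrow\quad(w^{\pm1}-1)\,h=O_*(\varepsilon). \tag{13}
$$

## 3. The tension determines the radius

**Lemma 3.** *We have $b=k+O(\varepsilon)$ and*
$$
k(b-k)=\varepsilon^2(\mathcal T_n-kn)+O(\varepsilon^2).
$$

*Proof.* Translating $(F,G)$ by $t$ multiplies $\int wV(F)$ by $e^{2\varepsilon t}$ and $\int wB^2=\int G'^2/w$ by $e^{-2\varepsilon t}$. It leaves the rest of (7) unchanged. Minimality therefore gives the virial identity
$$
\int wV(F)=\tfrac12\int wB^2. \tag{14}
$$
Put $D=F'^2-G^2F^2$. By (7), (14) and (10),
$$
\varepsilon(\mathcal T_n-nb)=\int D. \tag{15}
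$$
Both identities hold for every $n\ge1$.

By Lemma 2, $D=O_*(1)$. By (8),
$$
D'=w\,\big(V(F)-\tfrac12B^2\big)'. \tag{16}
$$
Divide by $w$, integrate by parts, and use (13):
$$
\tfrac12(b^2-\beta)=2\varepsilon\int\frac Dw=2\varepsilon\int D+O(\varepsilon^2).
$$
In particular $b-k=O(\varepsilon)$, so the left side is $k(b-k)+O(\varepsilon^2)$. By (15) and $2n\varepsilon^2=b$,
$$
2\varepsilon\int D=2\varepsilon^2(\mathcal T_n-kn)-b(b-k).
$$
Since $b(b-k)=k(b-k)+O(\varepsilon^2)$, the lemma follows. ∎

## 4. The wall and its Bogomolny bound

**Existence.** Fix $\beta$ and let $n\to\infty$. By Lemma 2, (8) and the Arzelà–Ascoli theorem, a subsequence of $(F,G)$ converges in $C^1_{\rm loc}$ to a solution $(\Phi,\Gamma)$ of (2) with $\Phi,\Gamma,\Phi',-\Gamma'\ge0$. It has the required limits at $\pm\infty$, by (9), (11), (12) and $b\to k$.

Each of $\Phi$ and $\Gamma$ is a nonzero, nonnegative solution of a linear second-order equation, so each is positive. Then $\Gamma''>0$, whence $\Gamma'<0$. At a zero of $\Phi'$ we would have $\Phi'''=2\Gamma\Gamma'\Phi<0$, which is impossible at a minimum of $\Phi'$. So $(\Phi,\Gamma)$ is a wall.

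**The planar energy.** For any wall, (16) with $w=1$ and (12) give
$$
\Phi'^2+\tfrac12\Gamma'^2=\Gamma^2\Phi^2+V(\Phi). \tag{17}
$$
Call a $C^1$ pair $(f,g)$ *localized* if $f'>0>g'$, $g(+\infty)=0$, and
$$
f',\qquad f-\mathbf 1_{x>0},\qquad g'+k\mathbf 1_{x<0}\qquad\text{are all }O_*(1).
$$
Then $f$ maps $\mathbb R$ bijectively onto $(0,1)$, and $g$ maps $\mathbb R$ bijectively onto $(0,\infty)$. For such a pair define
$$
E(f,g)=\int f'^2+g^2f^2+U,\qquad U=V(f)+\tfrac12g'^2+kg'.
$$
Each of $f'^2$, $g^2f^2$ and $U$ is $O_*(1)$.

Walls are localized, by Lemma 2. Since $\int_{-L}^\infty k\Gamma'=-\beta L+o(1)$, the limit (3) exists and equals $E(\Phi,\Gamma)$.

**Lemma 4.** *If $(\Phi,\Gamma)$ is a wall and $(f,g)$ is localized, then $E(f,g)\ge E(\Phi,\Gamma)$. Equality holds only if $(f,g)$ is a translate of $(\Phi,\Gamma)$.*

*Proof.* Define $p$ on $(0,1)$ and $q$ on $(0,\infty)$ by $p(\Phi)=\Phi'$ and $q(\Gamma)=-\Gamma'$. Put
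$$
\Delta(t,z)=V(t)+z^2t^2-p(t)^2-\tfrac12q(z)^2.
$$
For independent $x,y\in\mathbb R$,
$$
\Delta(\Phi(x),\Gamma(y))=V(\Phi(x))+\Gamma(y)^2\Phi(x)^2-\Phi'(x)^2-\tfrac12\Gamma'(y)^2.
$$
This vanishes at $y=x$, by (17). Its $y$-derivative is
$$
2\Gamma(y)\Gamma'(y)\big(\Phi(x)^2-\Phi(y)^2\big),
$$
which has the sign of $y-x$. So $\Delta\ge0$, with equality exactly on the orbit of the wall.

The integrand of $E(f,g)$ equals
$$
\big(f'-p(f)\big)^2+\tfrac12\big(g'+q(g)\big)^2+\Delta(f,g)\;+\;2p(f)f'+\big(k-q(g)\big)g'.
$$
The last two terms integrate to $2\int_0^1p-\int_0^\infty(k-q)$. This number is finite by Lemma 2, and it does not depend on $(f,g)$. The first three terms are nonnegative, and they vanish for the wall. This proves the inequality.

In case of equality, $f'=p(f)$ gives $f=\Phi(\cdot+\tau)$ for some $\tau$. Then $\Delta(f,g)=0$ gives $g=\Gamma(\cdot+\tau)$. ∎

**Uniqueness.** By Lemma 4, two walls have the same energy, so they are translates of each other. The condition $\Gamma+ky\to0$ at $-\infty$ forces them to coincide.

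## 5. Proof of Theorem 1

A localized pair $(f,g)$ can be bent into an admissible pair. Define $\lambda>0$ by $\lambda\int w|g'|=n\varepsilon$, and set
$$
F=f,\qquad B=-\lambda g',\qquad G(x)=\int_x^\infty wB.
$$
Let $(\phi,a)$ correspond to $(F,G)$ under (6).

**Lemma 5.** *If $(f,g)$ is localized, then $\varepsilon(\mathcal T_n[\phi,a]-kn)=E(f,g)+O(\varepsilon)$.*

*Proof.* Both $\int w|g'|$ and $n\varepsilon=b/(2\varepsilon)$ equal $k/(2\varepsilon)+O(1)$, the latter by Lemma 3. So $\lambda=1+O(\varepsilon)$. From $G-g=\int_x^\infty(\lambda w-1)|g'|$ we get
$$
|G-g|\le C\varepsilon(1+x^2)\quad(x\le0),\qquad|G-g|\le C\varepsilon e^{-cx}\quad(x\ge0). \tag{18}
$$
Subtracting $k\int wB=kn\varepsilon$ and $E(f,g)$ from (7) leaves exactly
$$
\int(G^2-g^2)f^2+(w-1)U+(\lambda-1)\,wg'(g'+k)+\tfrac12(\lambda-1)^2wg'^2.
$$
The first three terms are $O_*(\varepsilon)$, by (18) and (13). The last has integral $O(\varepsilon)$, because $\int wg'^2\le C\int w|g'|\le C/\varepsilon$. ∎

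**The expansions.** Bending the wall gives a competitor, so Lemma 5 yields
$$
\varepsilon(\mathcal T_n-kn)\le s_\beta+C\varepsilon.
$$
The minimizer $(F,G,B)$ is itself obtained by bending, with $\lambda=b/k$, the pair
$$
f=F,\qquad g(x)=\frac kb\int_x^\infty B. \tag{19}
$$
This pair is localized, by Lemma 2. So Lemmas 5 and 4 yield
$$
\varepsilon(\mathcal T_n-kn)\ge E(f,g)-C\varepsilon\ge s_\beta-C\varepsilon.
$$
Therefore
$$
\mathcal T_n=kn+s_\beta R+O(1), \tag{20}
$$
where $|s_\beta|\le C$. Lemma 3 now gives $b/k=1+\varepsilon s_\beta/\beta+O(\varepsilon^2)$. Hence
$$
\sqrt{2n/k}=R\sqrt{b/k}=R+\frac{s_\beta}{2\beta}+O(\varepsilon).
$$
This is (5), and substituting it in (20) gives (4). All constants depend only on $J$.

**The case $\beta=1$.** This case is classical, and we recall the argument of Taubes [T]. Let $n\ge1$ be arbitrary and put $Y=B-(1-F^2)$. By (8),
$$
Y''=2(F'-GF)^2+2wF^2Y.
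$$
So $\max\{Y,0\}$ is convex. It is bounded and tends to $0$ at $+\infty$, so $Y\le0$. But (14) says that $\int wY(B+1-F^2)=0$. Hence $Y\equiv0$.

It follows that $b=1$ and $F'=GF$. Thus $D=0$, and (15) gives $\mathcal T_n=n$. Then (4) forces $s_1=0$. This completes the proof of Theorem 1. ∎

## 6. The profiles: proof of Theorem 2

Now $\beta$ is fixed. Let $(f,g)$ be the flattened minimizer (19). By (8), (13) and (18), it solves the wall equations up to a small error:
$$
f''=g^2f+\tfrac12V'(f)+O_*(\varepsilon),\qquad g''=2gf^2+O_*(\varepsilon). \tag{21}
$$
Multiply these by $2f'$ and $g'$, add, and integrate from $+\infty$. This gives, uniformly on $\mathbb R$,
$$
f'^2+\tfrac12g'^2=g^2f^2+V(f)+O(\varepsilon). \tag{22}
$$
Since $\int w(B-b\mathbf 1_{x<0})=0$, rule (13) also gives
$$
\lim_{x\to-\infty}(g+kx)=\frac kb\int(B-b\mathbf 1_{x<0})=O(\varepsilon). \tag{23}
$$

### Step 1. The orbit passes close to the wall

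Let $p,q,\Delta$ be as in Lemma 4, and put $\gamma=\Gamma\circ\Phi^{-1}$. Then $\gamma'=-q(\gamma)/p$ and $(p^2)'(t)=2t\gamma(t)^2+V'(t)$. Define
$$
P=f'^2-p(f)^2,\qquad Q=\tfrac12\big(g'^2-q(g)^2\big),\qquad Z(x)=\int_{-\infty}^x\big(g^2-\gamma(f)^2\big)(f^2)'.
$$
By (21), $P'=Z'+O_*(\varepsilon)$. Since $P(\pm\infty)=0$, we get $Z=P+O(\varepsilon)$ and $Z(\pm\infty)=O(\varepsilon)$. By (22),
$$
P+Q=\Delta(f,g)+O(\varepsilon).
$$

Suppose that $Z$ attains its supremum. At that point $g=\gamma(f)$, so $\Delta(f,g)=0$ and $P+Q=O(\varepsilon)$. Also $(g-\gamma(f))'\le0$ there, which means
$$
\frac{|g'|}{q(g)}\ge\frac{f'}{p(f)}.
$$
So $P>0$ implies $Q>0$, and therefore $P\le C\varepsilon$ at that point. Whether or not the supremum is attained, we conclude that $\sup Z\le C\varepsilon$. The same argument with reversed inequalities gives $\inf Z\ge-C\varepsilon$. Thus $Z$ and $P$ are $O(\varepsilon)$ on $\mathbb R$.

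Apply the mean value theorem to $Z$ as a function of $f^2$. It gives a point $x_0$ at which $f^2\in[\frac13,\frac23]$ and $g^2-\gamma(f)^2=O(\varepsilon)$. Choose the translate $(\tilde f,\tilde g)=(\Phi,\Gamma)(\cdot+\tau)$ with $\tilde f(x_0)=f(x_0)$. By Lemma 2, $x_0$ and $\tau$ are bounded.

At $x_0$, the differences $g^2-\tilde g^2$ and $f'^2-\tilde f'^2=P$ are $O(\varepsilon)$. So is $g'^2-\tilde g'^2$, by (17) and (22). The signs agree, and $\tilde g,\tilde f',|\tilde g'|\ge c$ at $x_0$. Hence the two sets of Cauchy data at $x_0$ differ by $O(\varepsilon)$. By Gronwall's inequality,
$$
\xi=f-\tilde f\quad\text{and}\quad\psi=g-\tilde g
$$
are $O(\varepsilon)$ on every fixed compact interval.

### Step 2. The left half-line and the shift

Subtracting (2) from (21) gives
$$
\begin{aligned}
\xi''&=A\xi+(g+\tilde g)\tilde f\,\psi+O_*(\varepsilon),\qquad A=g^2+\beta(f^2+f\tilde f+\tilde f^2-1),\\
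\psi''&=2f^2\psi+2\tilde g(f+\tilde f)\,\xi+O_*(\varepsilon).
\end{aligned} \tag{24}
$$
Let $S=\sup_{x\le-K}(|\xi|+|\psi|)$, which is finite. If $K$ is large, independently of $n$, then for $x\le-K$ we have
$$
A\ge1,\qquad|\xi''-A\xi|+|\psi''|\le Ce^{cx}(S+\varepsilon).
$$
Also $\xi(-\infty)=\psi'(-\infty)=0$. The maximum principle for $\xi$ and two integrations for $\psi$ give
$$
S\le|\xi(-K)|+|\psi(-K)|+Ce^{-cK}(S+\varepsilon).
$$
Fixing $K$ large, we get $S=O(\varepsilon)$. By (23), $\psi(-\infty)=k\tau+O(\varepsilon)$, so $\tau=O(\varepsilon)$. Since $\Phi'$ and $\Gamma'$ are bounded, for every $M$ we obtain
$$
|f-\Phi|+|g-\Gamma|\le C_M\varepsilon\qquad\text{on }(-\infty,M]. \tag{25}
$$

### Step 3. Proof of (a) and (b)

Return to $y=u-R$. We have $\Phi_n(y)=f(x)$ and $\Gamma_n(y)=e^{-\varepsilon x}G(x)$, where
$$
x=R\log(1+y/R)=y+O(\varepsilon y^2)\qquad(|y|\le R/2). \tag{26}
$$
Now let $\xi=\Phi_n-\Phi$ and $\psi=\Gamma_n-\Gamma$. By (18), (25) and (26), both are $O(\varepsilon)$ on compact intervals. This proves (b), since $\Phi_n$ is increasing and $\Phi'>0$.

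With $\mathcal L=\partial_y^2+u^{-1}\partial_y$, the Euler–Lagrange equations are
$$
\mathcal L\Phi_n=\Gamma_n^2\Phi_n+\tfrac12V'(\Phi_n),\qquad\mathcal L\Gamma_n=(2\Phi_n^2+u^{-2})\Gamma_n.
$$
Subtracting (2) as in (24), we get
$$
\mathcal L\xi=A_{11}\xi+A_{12}\psi-\frac{\Phi'}u,\qquad
\mathcal L\psi=A_{22}\psi+A_{21}\xi-\frac{\Gamma'}u+\frac\Gamma{u^2}. \tag{27}
$$
Take $K$ large and then $n$ large. By monotonicity, both pairs are close to $(1,0)$ on $[K,\infty)$, so $(A_{ij})$ is close to $\operatorname{diag}(2\beta,2)$ there. With $\nu=\min\{1,\beta\}$, we may therefore assume $A_{11},A_{22}\ge\nu$ and $|A_{12}|,|A_{21}|\le\nu/4$ on $[K,\infty)$.

Let $h=C'\varepsilon e^{-cy}$. For $c$ small and $C'$ large, three conditions hold:

- $\mathcal Lh\le\nu h/4$;
- $|\xi|,|\psi|\le h$ at $y=K$;
- the inhomogeneous term of each equation in (27) is at most $\nu h/4$ in absolute value on $[K,\infty)$.

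The function $\max\{|\xi|,|\psi|\}-h$ tends to $0$ at $+\infty$. Suppose that it has a positive maximum on $[K,\infty)$, realized by $v\in\{\pm\xi,\pm\psi\}$. At that interior point,
$$
\tfrac14\nu h\ge\mathcal Lh\ge\mathcal Lv\ge\tfrac34\nu v-\tfrac14\nu h>\tfrac12\nu h,
$$
a contradiction. This proves (a) for $j=0$.

By (27), $\mathcal L\xi$ and $\mathcal L\psi$ obey the same bound. On unit intervals where $u\ge1$, any $C^2$ function satisfies $\sup(|v'|+|v''|)\le C\sup(|v|+|\mathcal Lv|)$. The cases $j=1,2$ follow.

### Step 4. Proof of (c)

Let $m(x)=|x|^{(k-1)/2}e^{-kx^2/2}$ for $x\le-1$. Consider positive functions $h_1,h_2$ on this half-line that tend to $0$ at $-\infty$ together with their first derivatives. Assume that $h_1$ is increasing, that $h_2$ is comparable to $m$, and that
$$
|h_1''/h_1-h_2''/h_2|\le\delta|x|^j
$$
for a fixed $j$. Integrating the derivative of the Wronskian $h_1'h_2-h_1h_2'$ from $-\infty$ gives
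$$
\Big|\Big(\log\frac{h_1}{h_2}\Big)'(x)\Big|\le\delta\int_{-\infty}^x|z|^j\,\frac{h_2(z)}{h_2(x)}\,dz\le C\delta|x|^{j-1}. \tag{28}
$$

Both $m''/m$ and $\Phi''/\Phi$ equal $\beta x^2-\beta+O(x^{-2})$, the latter by (9) and (11). So (28), applied to $(\Phi,m)$, gives $(\log(\Phi/m))'=O(|x|^{-3})$. This proves the expansion of $\Phi$, with $\kappa_1>0$. It also shows that $\Phi'/\Phi=O(|x|)$.

By (8), (18) and (25), $|f''/f-\Phi''/\Phi|\le C\varepsilon|x|^3$ for $x\le-1$. Apply (28) to $(f,\Phi)$ and integrate from $-1$, where $f/\Phi=1+O(\varepsilon)$. We get $\log(f/\Phi)=O(\varepsilon|x|^3)$.

Finally, for $-R/2\le y\le-1$ we have $2y\le x\le y$. By (26), $\log(\Phi(x)/\Phi(y))=O(\varepsilon|y|^3)$. This proves (c).

### Step 5. Proof of (d)

Let $(h,\mu)$ be $(\Gamma,\sqrt2)$ or $(1-\Phi,\sqrt{2\beta})$, and put
$$
N=e^{\mu y}(\mu h-h')\ge\mu e^{\mu y}h>0.
$$
Then $N'=e^{\mu y}(\mu^2h-h'')$. By (2), in the two cases
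$$
\mu^2h-h''=2(1-\Phi^2)h\qquad\text{and}\qquad\mu^2h-h''=\Gamma^2\Phi+\beta(3-h)h^2.
$$
In the first case, (12) gives
$$
0\le N'\le Ce^{-cy}(N+1)\qquad(y\ge0). \tag{29}
$$
So $N$ increases to a finite limit $N_\infty>0$, with error $O(e^{-cy})$. Hence
$$
h(y)=e^{\mu y}\int_y^\infty e^{-2\mu z}N(z)\,dz=\frac{N_\infty}{2\mu}\,e^{-\mu y}\big(1+O(e^{-cy})\big).
$$
In particular $\Gamma^2\le Ce^{-2\sqrt2y}$. If $\beta<4$, then $\sqrt{2\beta}<2\sqrt2$, so (29) holds in the second case too, and the same conclusion follows. ∎

The restriction $\beta<4$ in (d) is necessary. For $\beta\ge4$ the second case has $N'\ge e^{\mu y}\Gamma^2\Phi\ge c$ for $y\ge0$, so $e^{\mu y}(1-\Phi)\to\infty$.

## References

[AAC] G. Alberti, L. Ambrosio, X. Cabré, *On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property*, Acta Appl. Math. 65 (2001), 9–33.

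[AS] O. Avadanei, W. Schlag, *Rigorous analysis of giant magnetic vortex strings*, arXiv:2609.19411 (2026).

[BC] M. S. Berger, Y. Y. Chen, *Symmetric vortices for the Ginzburg–Landau equations of superconductivity and the nonlinear desingularization phenomenon*, J. Funct. Anal. 82 (1989), 259–295.

[Bog] E. B. Bogomolny, *The stability of classical solutions*, Sov. J. Nucl. Phys. 24 (1976), 449–454.

[Bol] S. Bolognesi, *Domain walls and flux tubes*, arXiv:hep-th/0507273 (2005).

[CCELM] E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz, R. Marra, *Displacement convexity and minimal fronts at phase boundaries*, arXiv:0706.0133 (2007).

[CHMO] S. J. Chapman, S. D. Howison, J. B. McLeod, J. R. Ockendon, *Normal/superconducting transitions in Landau–Ginzburg theory*, Proc. Roy. Soc. Edinburgh Sect. A 119 (1991), 117–124.

[DG] T. T. Dumitrescu, A. P. Gaikwad, *Phases of giant magnetic vortex strings*, arXiv:2511.20527 (2025).

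[GS] S. Gustafson, I. M. Sigal, *The stability of magnetic vortices*, Comm. Math. Phys. 212 (2000), 257–275; arXiv:math/9904158.

[HLM] V. Hakim, A. Lemaître, K. Mallick, *Giant vortices in the Ginzburg–Landau description of superconductivity*, Phys. Rev. B 64 (2001), 134512; arXiv:cond-mat/0112413.

[M] K. Murakami, *Uniqueness of axisymmetric vortices in the magnetic Ginzburg–Landau equations*, arXiv:2611.11360 (2026).

[T] C. H. Taubes, *On the equivalence of the first and second order equations for gauge theories*, Comm. Math. Phys. 75 (1980), 207–227.
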